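\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\EL}{\mathsf{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dH}{\mathbf{d}_{h}}
\newcommand{\dV}{\mathbf{d}_{v}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
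\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Multi-Dirac Structures and the Inverse Problem of the Calculus of Variations for Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We characterize the systems of partial differential equations that come from a variational principle. A Lagrangian equips its field equations with a closed form, and hence with a multi-Dirac structure. We first introduce an intrinsic notion of nondegeneracy for such forms. We then prove that a formally integrable analytic system is locally equivalent to a system of Euler--Lagrange equations, up to finitely many auxiliary fields, if and only if it carries a nondegenerate form. For smooth systems the same holds on a dense open set. The order and the numbers of variables and equations are arbitrary, and gauge symmetries and constraints are allowed. This extends to field theories a theorem proved by Henneaux in 1982 for mechanics. We also give a necessary and sufficient condition for the existence of a global action, and we show that the form determines the action up to auxiliary fields and formal field redefinitions. The examples include a family of wave equations that has a global exact nondegenerate form but no global analytic action.
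\end{abstract}

\tableofcontents

\section{Introduction}

Before stating our results, we recall how Dirac structures arise from variational principles and what is known about the passage in the opposite direction.

\paragraph{Multi-Dirac Structures and Variational Principles.}
\citet{YoMa2006} showed that the Dirac structures of \citet{Co1990} describe the Hamilton--Pontryagin principle in mechanics, even when the Lagrangian is degenerate. \citet{VYM2010} carried this over to first-order field theories. There the principle leads to the \emph{implicit Euler--Lagrange equations}
\begin{equation}\label{implicitEL}
\frac{\partial y^i}{\partial x^\mu}=v^i_\mu,\qquad
p_i^\mu=\frac{\partial L}{\partial v^i_\mu},\qquad
\frac{\partial p_i^\mu}{\partial x^\mu}=\frac{\partial L}{\partial y^i},
\end{equation}
which they express by means of a \emph{multi-Dirac structure}, the graph of the canonical multisymplectic form. A variational principle thus produces a system of equations together with a closed form. We ask which such pairs arise in this way, and whether the pair determines the principle.

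\paragraph{The Inverse Problem in Mechanics.}
The Helmholtz conditions decide whether given expressions are Euler--Lagrange expressions as they stand. It is much harder to decide whether given equations are \emph{equivalent} to Euler--Lagrange equations, as the work of \citet{Do1941} shows. The geometric answer for mechanics is due to \citet{He1982}: a second-order system in normal form is locally variational exactly when its flow preserves a suitable symplectic form, and this form determines the Lagrangian.

\paragraph{The Inverse Problem for Field Theories.}
Special classes of field equations were treated by \citet{AnDu1984}, \citet{He1984} and \citet{Bi2009}, among others. In general one has to allow auxiliary fields, as \citet{FiPa1939} found for the massive field of spin two.

The analogue of the symplectic form is a conserved presymplectic current. Building on \citet{Hy2005} and \citet{BHL2010}, \citet{Kh2013} proved that every such current yields a Lagrangian whose Euler--Lagrange equations are \emph{consequences} of the given system. They may be strictly weaker than the system. He left open the problem of finding a nondegeneracy condition that gives equivalence, in particular in the presence of gauge symmetries and constraints, together with the problem of uniqueness. \citet{Gr2016} built an intrinsic Lagrangian from the current and showed that it recovers the original one for a large class of systems already known to be variational. It does not do so for massive fields of spin two, and \citet{GrGr2022} suggested that some structure beyond the current is needed there. \citet{Dr2022} described Lagrangians cohomologically, and pointed out the problem of distinguishing intrinsically those that give the full system from those that give only consequences.

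\paragraph{Main Results.}
We solve these problems. Let $\cE$ be a regular system, for instance a formally integrable one, and let $\Omega$ be a closed form whose multi-Dirac structure is compatible with $\cE$. We call $\Omega$ {\bfi nondegenerate} if every linear conservation law of the linearized equations, with arbitrary coefficients, is obtained by inserting a solution of the linearized equations into $\Omega$. This amounts to two linear identities between differential operators on $\cE$; see \eqref{BC}. We prove the following.

\begin{itemize}
\item \emph{Local existence} (Theorem~\ref{thm:main}). In the analytic category, the pair $(\cE,\Omega)$ comes from a variational principle near a given point if and only if $\Omega$ is nondegenerate there. The principle can be taken in Hamilton--Pontryagin form. In the smooth category, nondegeneracy is necessary at every point and sufficient on a dense open set.
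\item \emph{Global existence} (Theorem~\ref{thm:global}). A global variational principle exists if and only if $\Omega$ is exact and nondegenerate, and an associated Lagrangian module of operators has a generating matrix.
\item \emph{Uniqueness} (Theorem~\ref{thm:unique}). Locally, the pair $(\cE,\Omega)$ determines the Lagrangian up to divergences, auxiliary fields and formal field redefinitions.
\end{itemize}

The existence statements are exact. The Lagrangian has finite order, involves finitely many fields, and its Euler--Lagrange expressions generate precisely the differential ideal of the system and the auxiliary fields. Like Henneaux's theorem, the results characterize variational systems by a structure on the equations. They are not an algorithm for finding that structure.

\paragraph{Related Ideas.}
The closest finite-dimensional analogues of our theorems are the shifted Darboux theorems of \citet{BBJ2019} and \citet{BoGr2013}, and the comparison of critical charts by \citet{Jo2015}. Those results rest on linear algebra over commutative local rings, whereas the Hessian of an action has entries in a ring of differential operators, which is neither commutative nor local. We use generating forms of Lagrangian modules instead; for their role in the algebraic theory of the Maslov index see \citet{BaLa2008}. We construct them by a space-time decomposition, adapting the realization theory of linear Hamiltonian control systems that goes back to \citet{BrRa1972}. In one variable, the link between rational pseudodifferential operators and Dirac structures appears in \citet{DSK2013}. The passage from linearized to nonlinear equations uses a Nakayama lemma for differential ideals, proved by the kind of count of degrees and weights found in the low power theorem of Ritt and Levi (see \citet{Ri1950}).

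\paragraph{Layout of the Paper.}
In \S\ref{sec:geometry} we fix the setting and define action principles. In \S\ref{sec:nondeg} we introduce nondegeneracy and express it as a maximal isotropy condition. The global criterion is proved in \S\ref{sec:global}, local existence in \S\ref{sec:local}, and uniqueness in \S\ref{sec:unique}. Examples are given in \S\ref{sec:examples} and open questions in \S\ref{sec:concl}. The appendix contains a lemma on projective modules.

\section{The Geometry of Field Equations}\label{sec:geometry}

This section sets up the inverse problem. We refer to \citet{An1989} and \citet{KrVe1998} for the standard facts about infinite jets and the variational bicomplex.

\paragraph{Jet Bundles and Differential Ideals.}
Let $X\subset\mathbb{R}^{n+1}$ be open, with volume form $\eta=dx^0\wedge\dots\wedge dx^n$, and let $Y=X\times\mathbb{R}^m$. We write $y=(y^1,\dots,y^m)$ for the fields, $y_\alpha$ for the jet coordinates and $\partial_0,\dots,\partial_n$ for the total derivatives. Forms on $J^\infty Y$ have a type $(p,q)$, where $p$ is the horizontal and $q$ the contact degree, and $\dd=\dH+\dV$.

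The letter $R$ denotes one of three rings. In the {\bfi global setting}, it is the ring of smooth functions of finite order on the preimage in $J^\infty Y$ of an open set $U\subset J^kY$. In the smooth and analytic {\bfi local settings}, it is the ring of germs of smooth or real analytic functions of finite order at a point $z$. Statements apply to all three settings unless we say otherwise.

A system of equations is a column $F\in R^r$. It generates a differential ideal $I=[F]$, whose zero set is denoted by $\cE\subset J^\infty Y$. In the local settings we take $z\in\cE$. We put $A=R/I$.

\begin{definition}
The system is {\bfi regular} if, for all large $j$, the image $\cE_j$ of $\cE$ in the $j$-jets is a closed submanifold whose ideal is generated by finitely many elements of $I$, and $\cE_{j+1}\to\cE_j$ is a submersion.
\end{definition}

Systems that are formally integrable in the sense of \citet{Go1967}, or become so after finitely many consequences are added, are regular. All systems below are assumed regular. Since the total derivatives are tangent to $\cE$, the maps $\cE_j\to X$ are submersions. We use three consequences of regularity.

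\begin{itemize}
\item[(R1)] The forms on $\cE$ are the forms on $J^\infty Y$ modulo the ideal generated by $I$ and $\dV I$. Closed forms on $\cE$ of positive degree are locally exact.
\item[(R2)] If $g\in I$ and the coefficients of $\dV g$ lie in $I$, then $g\in I^2$. Indeed, $\partial_\mu g\in I$ as well, so $g$ vanishes to second order on some $\cE_j$.
\item[(R3)] Let $M$ be the $A$-module of forms of type $(0,1)$ on $\cE$, and let $M_j$ be spanned by the $\dV y_\alpha$ with $|\alpha|\le j$. For large $j$, the module $M_j$ is pulled back from the vertical cotangent bundle of $\cE_j$, so it is projective and a direct summand of $M_{j+1}$. In particular, $M$ is flat over $A$.
\end{itemize}

\paragraph{Linearization.}
Let $\cD=A[\partial_0,\dots,\partial_n]$ be the ring of total differential operators on $\cE$. A star denotes the formal adjoint, combined with transposition in the case of matrices. Columns form right $\cD$-modules $\cD^k$. The left module generated by the rows of a matrix $H$ is denoted by $\row(H)$. We have $\row(H')\subset\row(H)$ if and only if $Hv=0$ implies $H'v=0$ for columns $v$ with entries in an arbitrary left $\cD$-module. To see this, use the module with generators $v$ and relations $Hv=0$.

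The {\bfi linearization} of $F$ is the $r\times m$ matrix $\ell$ over $\cD$ such that $\dV F\equiv\ell\,\dV y$ modulo $I$. Thus $M$ is the left $\cD$-module with generators $\dV y$ and relations $\ell\,\dV y=0$. By (R2), linearization gives an isomorphism
\begin{equation}\label{conormal}
I/I^2\cong\row(\ell).
\end{equation}

\paragraph{Compatible Multi-Dirac Structures.}
The graph of a closed $(n+2)$-form $\Omega$ on $\cE$ is an integrable multi-Dirac structure $D_1,\dots,D_{n+1}$ in the sense of \citet{VYM2010}. The solutions of the system are the integral manifolds of the multivector field $\mathcal{X}=\partial_0\wedge\dots\wedge\partial_n$ on $\cE$.

\begin{definition}
A closed $(n+2)$-form $\Omega$ on $\cE$ is {\bfi compatible} if $(\mathcal{X},0)\in D_{n+1}$, that is, if $\mathbf{i}_{\mathcal{X}}\Omega=0$. Two compatible forms are {\bfi equivalent} if they differ by $\dd\sigma$, where all components of $\sigma$ have contact degree at least two.
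\end{definition}

Compatibility is the Lagrange--Dirac equation on the zero level of the generalized energy. It says that $\Omega$ has no component of type $(n+1,1)$. The component $\omega=\omega^\mu\wedge\mathbf{i}_{\partial_\mu}\eta$ of type $(n,2)$ then satisfies $\partial_\mu\omega^\mu=0$, and an equivalence changes it by a $\dH$-exact form. The presymplectic currents of \citet{Kh2013} are the compatible forms with $\Omega=\omega$.

\paragraph{Lagrangians.}
The Euler--Lagrange expressions $\EL(L)\in R^m$ of $L\in R$ are determined by the first variation formula
\begin{equation}\label{firstvar}
\dV(L\eta)=\EL(L)\cdot\dV y\wedge\eta-\dH\theta ,
\end{equation}
where $\theta$ has type $(n,1)$ and is unique up to a $\dH$-exact form. If $\EL(L)$ has entries in $I$, then
\[
\Omega_L=-\dd(L\eta+\theta)|_{\cE}
\]
is compatible. Its equivalence class does not depend on $\theta$ and is natural under differential substitutions. It does not change if a divergence or an element of $I^2$ is added to $L$. Part (a) of the next lemma is the theorem of \citet{Kh2013}, in the form given by \citet{Dr2022}.

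\begin{lemma}\label{lem:lift}
{\rm (a)} If $\Omega$ is compatible and exact, there is an $L_0\in R$ such that $\EL(L_0)$ has entries in $I$ and $\Omega_{L_0}$ is equivalent to $\Omega$.

{\rm (b)} In the local settings, if $\EL(L)$ has entries in $I$ and $\Omega_L$ is equivalent to zero, then $L$ is the sum of a divergence and an element of $I^2$.
\end{lemma}

\begin{proof}
(a) Write $\Omega=-\dd\rho$. After an equivalence, $\rho$ is the restriction of a form $L'\eta+\theta'$ with $\theta'$ of type $(n,1)$. By compatibility and (R1),
\[
\dV(L'\eta)+\dH\theta'\equiv\sum c_i\,\dV g_i\wedge\eta \pmod I,\qquad g_i\in I .
\]
Put $L_0=L'-\sum c_ig_i$. Then $\dV(L_0\eta)+\dH\theta'$ has coefficients in $I$. Integrating by parts, we obtain \eqref{firstvar} for $L_0$, with $\EL(L_0)$ and $\theta-\theta'$ having coefficients in $I$. Hence $L_0\eta+\theta$ restricts to $\rho$.

(b) By (R1) there is an $n$-form $\tau$ such that $L\eta+\theta$ and $\dd\tau$ agree on $\cE$ in contact degrees $0$ and $1$. Subtract these two components of $\dd\tau$ from $L\eta$ and $\theta$. This preserves \eqref{firstvar} and changes $L$ by a divergence. Now $L\in I$ and $\theta\equiv\sum\dV g_i\wedge c_i$ modulo $I$, with $g_i\in I$ and $c_i$ horizontal. Repeating the step with $\tau=\sum g_ic_i$, we keep $L\in I$ and arrange that $\theta$ has coefficients in $I$. By \eqref{firstvar} so does $\dV L$, and (R2) applies.
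\end{proof}

\paragraph{Action Principles.}
The Lagrangian $L_0$ need not imply the equations; for $\Omega=0$ one can take $L_0=0$. What we are looking for is the following.

\begin{definition}
An {\bfi action principle} for $(\cE,\Omega)$ is a Lagrangian $L$ in the fields $y$ and finitely many {\bfi auxiliary fields} $w$, such that
\[
[\EL(L)]=[F,w]
\]
and $\Omega_L$ is equivalent to $\Omega$ on $\cE\times\{0\}\cong\cE$.
\end{definition}

Two systems are \emph{isomorphic} if there are differential substitutions, fixing $x$, that induce mutually inverse isomorphisms of their rings $A$. The next proposition shows that our definition does not depend on the way the equations are written.

\begin{proposition}\label{prop:HP}
In the local settings, the following statements are equivalent:
\begin{itemize}
\item[(1)] $(\cE,\Omega)$ admits an action principle;
\item[(2)] $\cE$ is isomorphic to the Euler--Lagrange system of a Lagrangian $\tilde L$, and the class of $\Omega$ corresponds to that of $\Omega_{\tilde L}$;
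\item[(3)] $\cE$ is isomorphic to the system \eqref{implicitEL} of a first-order Lagrangian, and the class of $\Omega$ corresponds to that of the canonical multisymplectic form on the zero level of the generalized energy.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Conversely, let the isomorphism be given by $\tilde y=\Phi[y]$ and $y=\Psi[\tilde y]$. The Euler--Lagrange ideal of $\tilde L[\tilde y]+\lambda\cdot(y-\Psi[\tilde y])$ is
\[
[\lambda,\ y-\Psi,\ \EL(\tilde L)]=[\lambda,\ \tilde y-\Phi,\ F],
\]
and the added term lies in its square. This gives (1) with $w=(\tilde y-\Phi,\lambda)$.

The system \eqref{implicitEL} is the Euler--Lagrange system of $L(x,y,v)+p^\mu\cdot(\partial_\mu y-v_\mu)$, whose form is
\[
-\dd\big(p^\mu\cdot dy\wedge\mathbf{i}_{\partial_\mu}\eta+(L-p^\mu\cdot v_\mu)\eta\big).
\]
This is the form in (3), so (3) implies (2). Since \eqref{implicitEL} determines $v$ and $p$, the converse holds if $\tilde L$ has order one. If it has order $k$, regard the $\tilde y_\alpha$ with $|\alpha|\le k$ as independent fields. For each $\alpha\ne0$ choose $\mu$ with $\alpha_\mu>0$, and add the term $p^\alpha\cdot(\partial_\mu\tilde y_{\alpha-1_\mu}-\tilde y_\alpha)$. The new equations give $\tilde y_\alpha=\partial^\alpha\tilde y$, determine the $p^\alpha$ by descending induction on $|\alpha|$, and leave $\EL(\tilde L)=0$. The new Lagrangian has order one and pulls back to $\tilde L$.
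\end{proof}

\section{Nondegenerate Multi-Dirac Structures}\label{sec:nondeg}

In a gauge theory, insertion of linearized solutions into $\omega$ has a kernel. We therefore define nondegeneracy by surjectivity. We then show that it is a maximal isotropy condition, similar to the one that defines Dirac structures.

\paragraph{Linear Conservation Laws.}
Let $N$ be a left $\cD$-module. A {\bfi Jacobi field} with values in $N$ is a column $v\in N^m$ with $\ell v=0$, or equivalently a $\cD$-linear map $M\to N$. For $N=A$ these are the infinitesimal symmetries. For $N=C^\infty(X)$, with $A$ acting by evaluation along a solution, they are the solutions of the linearized equations.

A {\bfi linear conservation law} with values in $N$ is a tuple $c^\mu\in N\otimes_AM$ with $\partial_\mu c^\mu=0$, taken modulo the tuples $\partial_\nu c^{\mu\nu}$ with $c^{\mu\nu}=-c^{\nu\mu}$. Since $\omega^\mu\in\bigwedge^2_AM$, each Jacobi field $v$ gives a linear conservation law $\mathbf{i}_v\omega^\mu$.

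\begin{definition}
A compatible form $\Omega$, or its multi-Dirac structure, is {\bfi nondegenerate} if, for every $N$, each linear conservation law with values in $N$ equals $\mathbf{i}_v\omega$ for some Jacobi field $v$.
\end{definition}

This property depends only on the differential ring $A$ and on the class of $\Omega$. It does not depend on the choice of fields or of equations. In the local settings we speak of nondegeneracy \emph{at $z$}.

\paragraph{Characteristics.}
Assume that $\Omega$ is exact, and choose $L_0$ as in Lemma~\ref{lem:lift}. Then $\EL(L_0)=\Delta F$ for an $m\times r$ matrix $\Delta$ of total differential operators, which we also regard as a matrix over $\cD$. The Hessian $P$ of $L_0$, that is, the linearization of $\EL(L_0)$ along $\cE$, is self-adjoint:
\begin{equation}\label{hessian}
P=\Delta\ell=\ell^*\Delta^* .
\end{equation}
Let $\cN=\{\psi\in\cD^r\mid\ell^*\psi=0\}$. Its elements are the adjoints of the Noether identities of $\ell$.

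\begin{lemma}\label{lem:char}
The space of linear conservation laws with values in $N$ is isomorphic to
\[
\{\psi\in N^r\mid\ell^*\psi=0\}\big/\,\cN\cdot N ,
\]
and $\mathbf{i}_v\omega$ corresponds to the class of $\Delta^*v$, up to a universal sign.
\end{lemma}

\begin{proof}
We use the standard argument for characteristics (compare \citet{KrVe1998}). Extend the presentation of $M$ to a resolution $\dots\to G_2\to G_1\to G_0\to M$ by free left $\cD$-modules, where $G_1\to G_0$ is given by $\ell$. By (R3) it stays exact after tensoring with $N$ over $A$.

Filter the horizontal de Rham complex of $N\otimes_A\cD$ by the order of operators. The associated graded complex is a Koszul complex. Hence the only cohomology is in degree $n+1$, where the map $u\otimes c\mapsto c^*u$ identifies it with $N$. The double complex formed by the horizontal complexes of the $N\otimes_AG_j$ therefore identifies the cohomology of $N\otimes_AM$ in degree $n$ with the homology at $N^r$ of the induced complex $\dots\to N^r\to N^m$. The last map is $\ell^*$, and the image of the preceding map is $\cN\cdot N$.

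Applying $\dV$ to \eqref{firstvar}, we find that the current of $L_0$ has a lift to $\bigwedge^2G_0$ with divergence $\pm\sum_i(P\,\dV y)_i\wedge\dV y^i$. Since $Pv=0$, the corresponding lift of $\mathbf{i}_v\omega$ has divergence $\mp\sum_iv^i\otimes(\Delta\ell\,\dV y)_i$. This is the image of an element of $N\otimes_AG_1$ whose class in $N^r$ is $\mp\Delta^*v$.
\end{proof}

Suppose that $L_1$ is another choice for $L_0$. Apply the lemma with $N=M$ and $v=\dV y$. It gives $(\Delta_1-\Delta)^*=\Gamma+S\ell$ for some matrices $\Gamma$, $S$ with $\ell^*\Gamma=0$. Multiplying by $\ell^*$ and symmetrizing $S$, we obtain
\begin{equation}\label{ambiguity}
P_1=P+\ell^*S\ell,\qquad S=S^* .
\end{equation}

\paragraph{Lagrangian Modules.}
On $\cD^{2r}=\cD^r\oplus\cD^r$ we consider the pairing
\[
\pair{(f,p)}{(\bar f,\bar p)}=p^*\bar f-f^*\bar p\in\cD .
\]
A submodule $\Lambda$ is {\bfi Lagrangian} if it is a direct summand and $\Lambda=\Lambda^\perp$. An inclusion between Lagrangian modules is an equality.

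Let $\pi$ be a projector onto a Lagrangian module $\Lambda$, and let $\pi^\dagger$ be its adjoint for the pairing. Since $\ker\pi^\dagger=\Lambda^\perp$, the map $1-\pi^\dagger$ is another projector onto $\Lambda$. Replacing $\pi$ by the average of the two, we shall always assume that
\begin{equation}\label{projector}
\pi+\pi^\dagger=1 .
\end{equation}
Then $\ker\pi$ is a Lagrangian complement of $\Lambda$. Moreover, for a left module $N$, the subspace $\Lambda_N=\pi N^{2r}$ consists of exactly those elements of $N^{2r}$ that are orthogonal to $\Lambda$.

To the pair $(\cE,\Omega)$ we attach the module
\begin{equation}\label{Lambda}
\Lambda=\{(\ell v,p)\mid v\in\cD^m,\ \ell^*p=Pv\}
=\{(\ell v,\Delta^*v+\psi)\mid v\in\cD^m,\ \psi\in\cN\}.
\end{equation}
It is isotropic by \eqref{hessian}. By \eqref{ambiguity}, another choice of $L_0$ changes it by the shear $(f,p)\mapsto(f,p+Sf)$. An element $(f,p)\in N^{2r}$ is orthogonal to $\Lambda$ if and only if
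\begin{equation}\label{perp}
\ell^*p=\Delta f\qquad\text{and}\qquad\psi^*f=0\quad\text{for all }\psi\in\cN .
\end{equation}

\begin{proposition}\label{prop:nondeg}
For an exact compatible form $\Omega$, the following statements are equivalent:
\begin{itemize}
\item[(1)] $\Omega$ is nondegenerate;
\item[(2)] there are matrices $B$, $B'$, $C$ over $\cD$ such that
\begin{equation}\label{BC}
\ell B=B'\ell^*,\qquad\ell^*(1-\Delta^*B-C\ell^*)=0;
\end{equation}
\item[(3)] the module $\Lambda$ is Lagrangian.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (1). Let $N$ have generators $\psi=(\psi_1,\dots,\psi_r)$ and relations $\ell^*\psi=0$. By Lemma~\ref{lem:char} there is a Jacobi field $v=B\psi$ with $\psi-\Delta^*v=\Gamma\psi$, where $\ell^*\Gamma=0$. These equations in $N$ mean that $\ell B=B'\ell^*$ and $1-\Delta^*B-\Gamma=C\ell^*$ for some $B'$ and $C$. This proves (2).

Assume (2), and put $\Gamma=1-\Delta^*B-C\ell^*$. The columns of $\Gamma$ lie in $\cN$. For $(f,p)\in\cD^{2r}$ define
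\[
v=B'^*p+C^*f,\qquad\psi=p-\Delta^*v,\qquad
\pi_0(f,p)=\big(\ell(v+B\psi),\ \Delta^*(v+B\psi)+\Gamma\psi\big).
\]
Then $\pi_0$ is a linear map into $\Lambda$. Suppose that $(f,p)\in\Lambda^\perp$. By \eqref{perp} we have $\Gamma^*f=0$, so
\[
f=B^*\Delta f+\ell C^*f=B^*\ell^*p+\ell C^*f=\ell v .
\]
It follows that $\ell^*\psi=\Delta f-Pv=0$. Hence $\ell B\psi=0$ and $\Delta^*B\psi+\Gamma\psi=\psi$, so that $\pi_0(f,p)=(f,p)$. Thus $\Lambda^\perp=\Lambda$ and $\pi_0$ is a projector onto $\Lambda$, which proves (3).

Assume (3). If $\psi\in N^r$ and $\ell^*\psi=0$, then $(0,\psi)$ satisfies \eqref{perp} and so lies in $\Lambda_N$. By \eqref{Lambda}, $\psi\in\Delta^*v+\cN\cdot N$ for some $v$ with $\ell v=0$. Lemma~\ref{lem:char} gives (1).
\end{proof}

The operator $B$ takes characteristics to Jacobi fields and plays the part of a Poisson tensor inverse to $\omega$. Operators of this kind occur as the Lagrange anchors of \citet{KLS2005}.

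\section{Action Principles and Generating Matrices}\label{sec:global}

We now reduce the existence of an action principle to a question about the module $\Lambda$. The first step is to show that only the Hessian along $\cE$ matters.

\paragraph{A Nakayama Lemma for Differential Ideals.}
The ideal $I$ is usually not finitely generated as an ideal, so the ordinary Nakayama lemma does not apply to it. We use the following substitute.

\begin{lemma}\label{lem:nakayama}
Let $\mathfrak{a}=[f_1,\dots,f_r]$ be a differential ideal in a commutative ring with finitely many commuting derivations. If $\mathfrak{a}=\mathfrak{a}^2$, then $(1+g)\mathfrak{a}=0$ for some $g\in\mathfrak{a}$.
\end{lemma}

\begin{proof}
Let $\mathfrak{a}(d,k)$ be the ordinary ideal generated by the products $\partial^{\alpha_1}f_{i_1}\cdots\partial^{\alpha_d}f_{i_d}$ of weight $\sum|\alpha_j|\le k$. Then $\partial_\mu\mathfrak{a}(d,k)\subset\mathfrak{a}(d,k+1)$. By hypothesis there is a $c$ with $f_i\in\mathfrak{a}(2,c)$ for all $i$. Hence $\partial^\alpha f_i\in\mathfrak{a}(2,|\alpha|+c)$, and therefore $\mathfrak{a}(d,k)\subset\mathfrak{a}(d+1,k+c)$. By induction,
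\[
\partial^\alpha f_i\in\mathfrak{a}\big(d,\ |\alpha|+c(d-1)\big)\qquad\text{for all }d\ge1 .
\]
Take $d=|\alpha|+2$. A product of $d$ factors, at most one of which has order $\le c$, has weight at least $(c+1)(d-1)>|\alpha|+c(d-1)$. So every generator of the ideal on the right has two factors in $\mathfrak{b}=\mathfrak{a}(1,c)$. Thus $\mathfrak{a}\subset\mathfrak{b}^2\subset\mathfrak{b}\subset\mathfrak{a}$. In particular $\mathfrak{a}$ is finitely generated as an ideal, and the ordinary Nakayama lemma applies.
\end{proof}

\begin{proposition}\label{prop:linear}
Suppose that $\EL(L)$ has entries in $I$ and that the Hessian $H$ of $L$ along $\cE$ satisfies $\row(H)=\row(\ell)$. Then $(\cE,\Omega_L)$ admits an action principle. In the local settings, $L$ itself is one.
\end{proposition}

\begin{proof}
Let $J=[\EL(L)]$. By \eqref{conormal} we have $I=J+I^2$. Lemma~\ref{lem:nakayama}, applied in $R/J$, gives $g\in I$ with $(1+g)I\subset J$. In the local settings $1+g$ is a unit, so $I=J$.

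In the global setting, introduce two fields $\lambda,\tau$ and put
\[
L'=L+\lambda\big((1+\tau)(1+g)-1\big).
\]
The added term lies in $[F,\lambda,\tau]^2$. So $J'=[\EL(L')]$ is contained in $[F,\lambda,\tau]$, and $\Omega_{L'}=\Omega_L$. Now work modulo $J'$. Variation of $\lambda$ shows that $1+g$ is invertible, and variation of $\tau$ then gives $\lambda=0$. Variation of $y$ now gives $\EL(L)=0$, whence $I=0$. Finally $g=0$ gives $\tau=0$. Thus $J'=[F,\lambda,\tau]$.
\end{proof}

\paragraph{Generating Matrices.}
The following is the linear version of a Morse family.

\begin{definition}
A {\bfi generating matrix} is a self-adjoint matrix
\[
q=\begin{pmatrix}S&T^*\\T&Q\end{pmatrix}
\]
acting on $\cD^r\oplus\cD^s$, for some $s\ge0$, such that $K=(T\ \ Q)$ has a right inverse. It generates the module
\[
\Lambda(q)=\{(f,\ Sf+T^*w)\mid Tf+Qw=0\}\subset\cD^{2r}.
\]
\end{definition}

If $Tf+Qw=0$ and $p=Sf+T^*w$, then
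\begin{equation}\label{recoverw}
K^*w=(p-Sf,\ -Tf).
\end{equation}
Since $K^*$ has a left inverse, $w$ is a linear function of $(f,p)$.

\begin{lemma}\label{lem:generating}
{\rm (a)} The module $\Lambda(q)$ is Lagrangian.

{\rm (b)} Every Lagrangian complement of $\Lambda(q)$ has a generating matrix.

{\rm (c)} Split $f=(f',f'')$ and $p=(p',p'')$. If a submodule has a generating matrix in the coordinates $a=(f',p'')$, $b=(p',-f'')$, then it has one in the coordinates $(f,p)$.
\end{lemma}

\begin{proof}
(a) The module $\ker K$ is a direct summand, and by \eqref{recoverw} the map $\ker K\to\cD^{2r}$ has a left inverse. So $\Lambda(q)$ is a direct summand. It is isotropic because $q=q^*$. If $(\bar f,\bar p)$ is orthogonal to it, then the row $\bar f^*(S\ \ T^*)-(\bar p^*\ \ 0)$ vanishes on $\ker K$, and so equals $-\bar w^*K$ for some $\bar w$. Taking adjoints gives $(\bar f,\bar p)\in\Lambda(q)$.

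(b) Let $\Lambda^c$ be a Lagrangian complement. The map
\[
\chi:\cD^{2r}\oplus\cD^s\to\cD^r\oplus\cD^s,\qquad\chi(f,p,w)=(p,0)-q(f,w),
\]
is surjective, and its kernel projects isomorphically onto $\Lambda(q)$. Hence $\chi$ restricts to an isomorphism on $\Lambda^c\oplus\cD^s$. Let $\sigma$ be the matrix that sends $\zeta=\chi(f,p,w)$ to $(f,w)$, for $(f,p)\in\Lambda^c$. It is self-adjoint, since
\[
\zeta^*\sigma\bar\zeta-(\sigma\zeta)^*\bar\zeta=p^*\bar f-f^*\bar p=0 .
\]
Writing $\zeta=(\zeta_1,\zeta_2)$ and setting $w=0$, we obtain
\[
\Lambda^c=\{(f,\ Sf+\zeta_1)\mid(f,0)-\sigma\zeta=0\}.
\]
The map $(f,\zeta)\mapsto(f,0)-\sigma\zeta$ is surjective, because the second component of $\sigma\zeta$ is arbitrary. So the blocks $S$, $T^c=\binom10$ and $Q^c=-\sigma$ form a generating matrix for $\Lambda^c$.

(c) Regard the given generating matrix as a Hermitian form $q(f',e,w)$, where $a=(f',e)$. Consider the form $q(f',e,w)+e^*f''+f''^*e$, with auxiliary variables $(e,w)$. Its auxiliary equations are $b''+f''=0$ and $Ta+Qw=0$, where $b=Sa+T^*w$. They define a surjective map, since $f''$ is free. Its momenta are $p'=b'$ and $p''=e$, as required.
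\end{proof}

\paragraph{The Existence Criterion.}
A shear only changes the block $S$. So the existence of a generating matrix for the module \eqref{Lambda} does not depend on $L_0$.

\begin{theorem}\label{thm:global}
Let $\cE$ be a regular system with a compatible form $\Omega$, in the global setting or in either local setting. Then $(\cE,\Omega)$ admits an action principle if and only if $\Omega$ is exact and nondegenerate and $\Lambda$ has a generating matrix.
\end{theorem}

\begin{proof}
For a generating matrix $q$, put
\[
H_q=\begin{pmatrix}P-\ell^*S\ell&-\ell^*T^*\\-T\ell&-Q\end{pmatrix}.
\]
We first show that, if $\Lambda$ is Lagrangian, then
\begin{equation}\label{transversal}
\row(H_q)=\row(\diag(\ell,1))\quad\Longleftrightarrow\quad\Lambda\oplus\Lambda(q)=\cD^{2r}.
\end{equation}
The inclusion $\row(H_q)\subset\row(\diag(\ell,1))$ always holds. Let $N$ be a left module. By \eqref{Lambda} and \eqref{perp}, the map $(v,w)\mapsto(\ell v,\,S\ell v+T^*w)$ sends the solutions of $H_q(v,w)=0$ in $N$ onto $\Lambda_N\cap\Lambda(q)_N$. By \eqref{recoverw}, a solution is sent to zero exactly when $\ell v=0$ and $w=0$. So the left side of \eqref{transversal} says that $\Lambda_N\cap\Lambda(q)_N=0$ for all $N$.

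This certainly holds if the two modules are complementary. Conversely, suppose that it holds, and let $\pi_1,\pi_2$ be the two projectors. Then $1=K_1(1-\pi_1)+K_2(1-\pi_2)$ for some matrices $K_1,K_2$. Taking adjoints and using \eqref{projector}, we get $1=\pi_1K_1^\dagger+\pi_2K_2^\dagger$, so the two modules span $\cD^{2r}$. This proves \eqref{transversal}.

Now assume the three conditions. By Lemma~\ref{lem:generating}(b), $\Lambda$ has a complement of the form $\Lambda(q)$. Lift $q$ to a self-adjoint matrix of operators with coefficients in $R$, and put
\begin{equation}\label{action}
L=L_0-\tfrac12F\cdot SF-w\cdot TF-\tfrac12w\cdot Qw .
\end{equation}
Since $L-L_0\in[F,w]^2$, the entries of $\EL(L)$ lie in $[F,w]$ and $\Omega_L=\Omega_{L_0}$. The Hessian of $L$ is $H_q$. By \eqref{transversal}, Proposition~\ref{prop:linear} applies to the regular system $(F,w)$ and gives an action principle.

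Conversely, let $L$ be an action principle. Then $\Omega$ is exact, because $\Omega_L$ is. Nondegeneracy can be tested on the equations $\EL(L)$. For these $\Delta=1$ and the linearization is self-adjoint, so \eqref{BC} holds with $B=B'=1$ and $C=0$.

Return to the equations $F$, and take $L_0=L|_{w=0}$. By Proposition~\ref{prop:nondeg}, $\Lambda$ is Lagrangian. The Hessian $H$ of $L$ is self-adjoint and satisfies $\row(H)=\row(\diag(\ell,1))$. So it has the form $H_q$ for a self-adjoint $q$ with $S=0$. Its last block column has a left inverse, and hence so does $K^*$. Thus $q$ is a generating matrix. By \eqref{transversal} and Lemma~\ref{lem:generating}(b), $\Lambda$ has a generating matrix.
\end{proof}

\paragraph{The Multiplier Problem.}
If auxiliary fields are excluded, the criterion is again a condition on operators along $\cE$.

\begin{corollary}\label{cor:multiplier}
In the local settings, $(\cE,\Omega)$ admits an action principle in the fields $y$ alone if and only if $\row(P-\ell^*S\ell)=\row(\ell)$ for some self-adjoint matrix $S$.
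\end{corollary}

\begin{proof}
Necessity follows from \eqref{ambiguity}. For sufficiency, apply Proposition~\ref{prop:linear} to $L_0-\frac12F\cdot SF$.
\end{proof}

\section{Space-Time Decomposition and Local Existence}\label{sec:local}

It remains to construct generating matrices. We choose a time direction, regard $\Lambda$ as the graph of a self-adjoint transfer function, and realize this function by a linear Hamiltonian system.

\paragraph{Generic Fields.}
In the global setting, let $\mathfrak{U}$ be a maximal filter of nonempty open subsets of $\cE$. Consider the functions that are defined on a member of $\mathfrak{U}$ and are locally smooth of finite order, and identify two of them if they agree on a member of $\mathfrak{U}$. For each such function $g$, the set $\{g\ne0\}$ either belongs to $\mathfrak{U}$ or, by maximality, is disjoint from a member of $\mathfrak{U}$. So these functions form a differential field, which we call a {\bfi generic field} of $\cE$. Finitely many identities that hold in this field hold on a nonempty open subset of $\cE$.

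In what follows, $\bA$ is either a generic field or the ring $A$ of the analytic local setting. In both cases it is a local domain containing $\mathbb{R}$. We write $\cD_\bA=\bA[\partial_0,\dots,\partial_n]$.

\paragraph{Slicings.}
A {\bfi slicing} is a choice of basis $\partial,\partial_1,\dots,\partial_n$ for the real span of the total derivatives. Put
\[
\cS=\bA[\partial_1,\dots,\partial_n],\qquad\cD_\bA=\cS[\partial],\qquad\cP=\cS((\partial^{-1})).
\]
The ring $\cP$ of formal pseudodifferential operators is a domain. Each $u\in\cP$ splits as $u_++u_-$, with $u_+\in\cD_\bA$ and only negative powers of $\partial$ in $u_-$. This splitting is $\cS$-bilinear and commutes with the adjoint. The coefficient $\res u\in\cS$ of $\partial^{-1}$ is also $\cS$-bilinear, and
\begin{equation}\label{residue}
\res(u^*)=-(\res u)^*,\qquad\res[\partial,u]=[\partial,\res u].
\end{equation}

\begin{lemma}\label{lem:slicing}
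There are a slicing and finitely many elements $F'$ of $I$ whose linearization $\ell'$ has a right inverse over $\cP$ and satisfies $\ell=G\ell'$ for a matrix $G$ over $\cP$.
\end{lemma}

\begin{proof}
By (R3), for large $j$, the elements of $\row(\ell)$ of order at most $j$ form a direct summand of the $A$-module of all rows of order at most $j$. Their symbols form a direct summand of the degree $j$ part of $A[\xi]^m$, with quotient $M_j/M_{j-1}$. These descriptions persist when $A$ is replaced by $\bA$.

Let $k$ be the residue field of $\bA$. The symbols of large degree span a graded submodule of $k[\xi]^m$, of some rank $\rho$. Summing its Hilbert function, we see that the elements of order at most $j$ in the row module over $\bA$ form a free $\bA$-module of rank
\begin{equation}\label{hilbert}
\rho\,\frac{j^{n+1}}{(n+1)!}+O(j^n).
\end{equation}

Choose $\rho$ elements of $\row(\ell)$, of orders $d_1,\dots,d_\rho$, whose symbols have a nonzero $\rho\times\rho$ minor in $k[\xi]$. By \eqref{conormal} they form the linearization $\ell'$ of some $F'$. Choose the slicing so that this minor does not vanish at $\xi=(1,0,\dots,0)$. The corresponding square block of $\ell'$ is then
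\[
\ell'_1=\diag(\partial^{d_i})\,(u+\text{negative powers of }\partial),
\]
where $u$ is a matrix over $\bA$ that is invertible over $k$, and hence over $\bA$. So $\ell'_1$ is invertible over $\cP$, and $\ell'$ has a right inverse.

Let $\nu$ be a row of $\ell$. If $\nu$ and the rows of $\ell'$ were independent over $\cD_\bA$, the leading coefficient in \eqref{hilbert} would be at least $\rho+1$. So there is a nontrivial relation $c\nu=c'\ell'$, and $c\ne0$ because $\ell'$ has a right inverse. Let $\nu_1$ be the block of $\nu$ that corresponds to $\ell'_1$, and put $g=\nu_1(\ell'_1)^{-1}$. Then $c'=cg$, so $c(\nu-g\ell')=0$. Since $\cP$ is a domain, $\nu=g\ell'$.
\end{proof}

\paragraph{Hamiltonian Realizations.}
In the next lemma and its proof we write $\cD$ for $\cD_\bA$.

\begin{lemma}\label{lem:realization}
Let $\Lambda\subset\cD^{2r}$ be a Lagrangian module, with coordinates $(a,b)$. If the projection $a:\Lambda_\cP\to\cP^r$ is surjective, then $\Lambda$ has a generating matrix.
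\end{lemma}

\begin{proof}
Since $\Lambda_\cP=\pi\cP^{2r}$ is isotropic and projects onto $\cP^r$, it is the graph $b=Za$ of a self-adjoint matrix $Z$ over $\cP$. Hence
\[
\Lambda=\{(a,Za)\mid a\in\cD_Z\},\qquad\cD_Z=\{a\in\cD^r\mid Za\in\cD^r\}.
\]
Our state space is the right $\cD$-module $V=\cD^r/\cD_Z$. We write $[a]$ for the class of $a$.

\medskip\noindent
\emph{(a) The module $V$ is finitely generated and projective over $\cS$.} For $a\in\cD^r$, let $\kappa(a)$ be the first component of $\pi(a,(Za)_+)$. Then $\kappa$ is an $\cS$-linear projector of $\cD^r$ onto $\cD_Z$. The difference $a-\kappa(a)$ is the first component of $\pi(0,(Za)_-)$, so its degree in $\partial$ is less than that of $\pi$. Thus $V\cong\operatorname{im}(1-\kappa)$ is a direct summand of a finitely generated free $\cS$-module. By Lemma~\ref{lem:stablyfree}, it is stably free.

\medskip\noindent
\emph{(b) The symplectic form on $V$.} Put
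\[
\beta([a],[\bar a])=\res(a^*Z\bar a)\in\cS .
\]
This is well defined, and it is skew-Hermitian by \eqref{residue}. We claim that it identifies $V$ with its dual. Every $\cS$-linear functional on $\cD^r$ has the form $\bar a\mapsto\res(u^*\bar a)$, where $u\in\cP^r$ is unique modulo $\cD^r$. In particular, $\beta([a],\cdot)=0$ implies $Za\in\cD^r$, that is, $[a]=0$.

Suppose that the functional of $u$ vanishes on $\cD_Z$. Since $\cD_Z$ is stable under right multiplication by $\partial$, we have $u^*\bar a\in\cD$ for all $\bar a\in\cD_Z$. This defines a $\cD$-linear functional on the direct summand $\Lambda$, which extends to $\cD^{2r}$. So there are $a,a_1\in\cD^r$ with $u^*\bar a=a^*Z\bar a+a_1^*\bar a$ on $\Lambda$, and hence on $\Lambda_\cP$. Therefore $u=Za+a_1$, and the functional is $\beta([a],\cdot)$. This proves the claim.

\medskip\noindent
\emph{(c) The equations of motion.} Let $W=V\otimes_\cS\cD$, and extend $\beta$ to $W$ by
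\[
\beta(x\otimes c,\ \bar x\otimes\bar c)=c^*\beta(x,\bar x)\,\bar c .
\]
With $e_i$ the standard basis, define $\cD$-linear maps $t:\cD^r\to W$ and $\delta:W\to W$ by
\[
t(e_i)=[e_i]\otimes1,\qquad\delta(x\otimes c)=x\partial\otimes c-x\otimes\partial c .
\]
The map $\delta$ is well defined because $[\partial,\cS]\subset\cS$. By \eqref{residue} we have $\beta(x\partial,\bar x)+\beta(x,\bar x\partial)=-[\partial,\beta(x,\bar x)]$, and it follows that
\[
\beta(\delta w,\bar w)+\beta(w,\delta\bar w)=0\qquad\text{for all }w,\bar w\in W .
\]
Hence the following form on $\cD^r\oplus W$ is Hermitian:
\begin{equation}\label{realization}
q\big((a,w),(\bar a,\bar w)\big)=a^*Z_+\bar a+\beta(ta,\bar w)-\beta(w,t\bar a)-\beta(w,\delta\bar w).
\end{equation}
Its blocks are $S=Z_+$, $(T^*w)_l=\beta(te_l,w)$ and $Ta+Qw=-\beta(\cdot\,,ta+\delta w)$.

For $a=e_j\partial^kc$ with $c\in\cS$, put
\[
w_a=\sum_{i=0}^{k-1}[e_j\partial^i]\otimes\partial^{k-1-i}c ,
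\]
and extend additively to all $a\in\cD^r$. Then
\begin{equation}\label{state}
ta+\delta w_a=[a]\otimes1,\qquad T^*w_a=(Z_-a)_+ .
\end{equation}
The first identity is a telescoping sum. The second holds because $\res(Z_{lj}\partial^i)$ is the coefficient of $\partial^{-i-1}$ in $Z_{lj}$.

By the first identity and step (b), the map $(a,w)\mapsto Ta+Qw$ is onto the dual of $W$. By step (a), the module $W\oplus\cD^k$ is free for some $k$. Adding the unit form on $\cD^k$ to \eqref{realization} and choosing a basis, we obtain a generating matrix $q$. If $a\in\cD_Z$, then \eqref{state} gives $Ta+Qw_a=0$ and $Sa+T^*w_a=(Za)_+=Za$. So $\Lambda\subset\Lambda(q)$, and equality holds since both modules are Lagrangian.
\end{proof}

\paragraph{The Inverse Theorem.}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\cE$ be a regular system with a compatible form $\Omega$, and let $z\in\cE$. In the analytic category, the following statements are equivalent:
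\begin{itemize}
\item[(1)] $\Omega$ is nondegenerate at $z$;
\item[(2)] $(\cE,\Omega)$ admits an action principle near $z$;
\item[(3)] near $z$, the system is isomorphic to the implicit Euler--Lagrange equations \eqref{implicitEL} of a first-order Lagrangian, and the class of $\Omega$ corresponds to that of the canonical multisymplectic form.
\end{itemize}
In the smooth category, {\rm (2)} and {\rm (3)} are equivalent and imply {\rm (1)}. The points satisfying {\rm (1)} form an open set, and {\rm (2)} holds on a dense open subset of it.
\end{theorem}

\begin{proof}
Statements (2) and (3) are equivalent by Proposition~\ref{prop:HP}, and they imply (1) by Theorem~\ref{thm:global}. Since $\Omega$ is locally exact, (1) is expressed by the identities \eqref{BC}. So (1), like (2), is an open condition on $z$.

Assume (1). In the analytic case, let $\bA=A$. In the smooth case, pass to the global setting on an arbitrarily small neighborhood of $z$ on which $\Omega$ is exact and \eqref{BC} holds, and let $\bA$ be a generic field of that neighborhood.

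Take the slicing and the functions $F'$ of Lemma~\ref{lem:slicing}. Replace the equations by $(F',F'')$, where $F''$ is the original column. This changes neither $I$ nor the nondegeneracy of $\Omega$. The new linearization $\ell$ has blocks $\ell'$ and $\ell''=G\ell'$, and the new module $\Lambda$ is Lagrangian by Proposition~\ref{prop:nondeg}. By \eqref{perp}, $\Lambda_\cP$ contains every pair
\[
(f,p)=\big(\ell v,\ \Delta^*v+(-G^*e,\,e)\big),
\]
where $v$ and $e$ have entries in $\cP$. We can prescribe $f'=\ell'v$ by the choice of $v$, and then $p''$ by the choice of $e$. So $a=(f',p'')$ is surjective on $\Lambda_\cP$.

The change of coordinates in Lemma~\ref{lem:generating}(c) preserves the pairing. By Lemmas~\ref{lem:realization} and~\ref{lem:generating}(c), the module $\pi\cD_\bA^{2r}$ has a generating matrix $q$. In the analytic case, Theorem~\ref{thm:global} now gives (2).

In the smooth case, let $K^+$ be a right inverse of $K$. The fact that $q$ generates the image of $\pi$ is expressed by the identities
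\[
q=q^*,\qquad KK^+=1,\qquad(1-\pi)\begin{pmatrix}1&0\\S&T^*\end{pmatrix}(1-K^+K)=0 .
\]
They hold over the generic field, and therefore on a nonempty open subset of our neighborhood. At each point of this subset the local module \eqref{Lambda} is the image of $\pi$, since it is isotropic and contains that image. So Theorem~\ref{thm:global} gives (2) there.
\end{proof}

\section{Uniqueness of the Action}\label{sec:unique}

We work in either local setting. Let $L_1$ and $L_2$ be action principles for $(\cE,\Omega)$. After adding terms $\frac12w^2$ in new auxiliary fields, we may assume that they depend on the same fields. In this section $y$ denotes all of these fields, and $I=[\EL(L_1)]=[\EL(L_2)]$. Let $u=(a,b)$ consist of two further copies of the fields, let $R'$ be the ring of germs in $(y,u)$, and put $I'=[I,u]$.

By a {\bfi field redefinition} we mean a differential substitution of $(y,u)$ that is the identity modulo $I'$ and induces an automorphism of $R'/I'^{\,j}$ for every $j$. A substitution that is the identity modulo $I'^{\,2}$ is a field redefinition, since it acts unipotently on $R'/I'^{\,j}$.

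\begin{theorem}\label{thm:unique}
There are a self-adjoint matrix $Q$ of differential operators, invertible along $\cE$, and field redefinitions $\varphi_k$ for $k\ge3$, such that
\[
\varphi_k^*(L_1+a\cdot b)\equiv L_2+\tfrac12u\cdot Qu
\]
modulo divergences and $I'^{\,k}$. Moreover, $\varphi_{k+1}\equiv\varphi_k$ modulo $I'^{\,k-1}$, so that the $\varphi_k$ converge formally along $\cE$.
\end{theorem}

\begin{proof}
We compute modulo divergences. Put $F_i=\EL(L_i)$, and let $P_2$ be the linearization of $F_2$. By Lemma~\ref{lem:lift}(b) we have $L_2-L_1\equiv F_1\cdot G$, where $G$ has entries in $I$. The invertible substitution $a\mapsto a+F_1$, $b\mapsto b+G$ turns $L_1+a\cdot b$ into
\[
L_2+a\cdot G+F_1\cdot b+a\cdot b\equiv L_2+F_2\cdot\kappa u+a\cdot b .
\]
Here $\kappa$ is a matrix of operators, obtained from $I=[F_2]$ by integration by parts.

Next substitute $y\mapsto y-\kappa u$. This is a field redefinition, since $y\mapsto y+\kappa u$ inverts it modulo $I'^{\,2}$. By Taylor's formula the result is congruent modulo $I'^{\,3}$ to
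\[
L_\infty=L_2+a\cdot b-\tfrac12\kappa u\cdot P_2\kappa u\equiv L_2+\tfrac12u\cdot Qu ,
\]
which defines $Q$. Let $\varphi_3$ be the composite of the two substitutions.

The linearization of $\varphi_3$ along $\cE$ is a product of unipotent triangular matrices, and $\varphi_3$ acts bijectively on $I'/I'^{\,2}$. The Euler--Lagrange expressions of $L_1+a\cdot b$ generate $I'$. By the chain rule, those of $L_\infty$ generate $I'$ modulo $I'^{\,2}$. The Hessian of $L_\infty$ is $\diag(P_2,Q)$, so $Q$ has a left inverse along $\cE$. Being self-adjoint, it is invertible.

Suppose now that $\varphi_k^*(L_1+a\cdot b)\equiv L_\infty+\varrho$, with $\varrho\in I'^{\,k}$ and $k\ge3$. Integrating by parts, we can write $\varrho\equiv\EL(L_\infty)\cdot\xi$ modulo $I'^{\,k+1}$, where $\xi$ has entries in $I'^{\,k-1}$. The substitution $(y,u)\mapsto(y,u)-\xi$ changes $L_\infty+\varrho$ by $-\EL(L_\infty)\cdot\xi$ modulo $I'^{\,2k-2}$. Since $2k-2\ge k+1$, composing with it gives $\varphi_{k+1}$.
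\end{proof}

This applies in particular to the massive field of spin two. The equations of motion and the class of their multisymplectic form determine the Fierz--Pauli action in the sense of the theorem, without any further structure.

\section{Examples}\label{sec:examples}

We illustrate the nondegeneracy condition, the need for auxiliary fields, and the difference between local and global existence.

\paragraph{Example: Mechanics.}
For ordinary differential equations in normal form we have $n=0$, and $M$ is the module of sections of a vector bundle with a flat connection along $\partial_0$. Jacobi fields are the flat elements of $N\otimes_AM^\vee$, where $M^\vee$ is the dual module, and linear conservation laws are the flat elements of $N\otimes_AM$. If the two-form $\omega$ is nondegenerate in the usual sense, it identifies these spaces. Conversely, if $\Omega$ is nondegenerate, the identity element of $M^\vee\otimes_AM$ has the form $\mathbf{i}_v\omega$, and $v$ is an inverse of $\omega$. So our condition reduces to the nondegeneracy condition of \citet{He1982}.

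\paragraph{Example: Determined Systems.}
When there are as many equations as fields, nondegeneracy can be verified by differential elimination.

\begin{proposition}\label{prop:determined}
Suppose that $r=m$, and that $v=0$ is a differential consequence of $\ell v=0$ and $\Delta^*v=0$. Then $\Omega_{L_0}$ is nondegenerate.
\end{proposition}

\begin{proof}
By hypothesis $\gamma\ell+\epsilon\Delta^*=1$ for some matrices $\gamma$, $\epsilon$. By \eqref{hessian},
\[
\begin{pmatrix}\gamma&\epsilon\\-\Delta&\ell^*\end{pmatrix}
\begin{pmatrix}\ell&-\epsilon^*\\\Delta^*&\gamma^*\end{pmatrix}
=\begin{pmatrix}1&\epsilon\gamma^*-\gamma\epsilon^*\\0&1\end{pmatrix}.
\]
A one-sided inverse of a square matrix over $\cD$ is two-sided. Indeed, this is so over each generic field, whose ring of operators embeds in a skew field. It therefore holds on a dense set, and by continuity everywhere. So both factors above are invertible. It follows that $\{(\ell v,\Delta^*v)\}$ is a direct summand and equals the kernel of $(-\Delta\ \ \ell^*)$, which is its orthogonal. The isotropic module $\Lambda$ contains this Lagrangian module, and hence equals it.
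\end{proof}

For instance, let $\Box$ be the wave operator, let $V$ be a smooth function, and put
\[
F=\Box^2y+V'(\Box y)-y,\qquad
L_0=\tfrac12\Box y\,\Box^2y+V(\Box y)-\tfrac12y\,\Box y .
\]
Then $\EL(L_0)=\Box F$, so $L_0$ gives only a consequence of the equation. Here $\Delta=\Box$ and $\ell=(\Box+V'')\Box-1$, so Proposition~\ref{prop:determined} applies. An action principle of the form \eqref{action} is
\[
L=L_0+wF+\tfrac12w\big(\Box+V''(\Box y)\big)w .
\]
Indeed, its Euler--Lagrange expressions satisfy
\[
\EL_w=F+(\Box+V'')w,\qquad\EL_y-\Box\EL_w=-w+\tfrac12\Box(V'''w^2),
\]
so they generate $[F,w]$ near each point of $\cE$ by Lemma~\ref{lem:nakayama}. For this form $\Omega_{L_0}$ the auxiliary field cannot be avoided. By Corollary~\ref{cor:multiplier} one would need an invertible operator $\Box-\ell^*S$, but such an operator has order two or at least four.

\paragraph{Example: Scalar Evolution Equations.}
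No equation $\partial_0y=g$, with $m=1$ and with $g$ free of $x^0$-derivatives, admits an action principle near any point, for any $\Omega$. To see this, work over a generic field and put $\partial=\partial_0$. Since $\ell^*\ne0$, condition \eqref{BC} gives $\Delta^*B+C\ell^*=1$. Division with remainder gives
\[
\Delta^*=\Delta_0+S\ell,\qquad B=B_0+B_1\ell^*,\qquad\Delta_0,B_0\in\cS .
\]
Since $\ell B=B'\ell^*$, we get $\Delta_0B_0\equiv1$ modulo left multiples of $\ell^*$. Hence $\Delta_0B_0=1$, and $\Delta_0$ is a nonzero function. Now \eqref{hessian} reads
\[
\ell^*\Delta_0-\Delta_0\ell=\ell^*(S^*-S)\ell .
\]
The left side has degree one in $\partial$, while the right side is zero or has degree at least two. This is a contradiction.

Thus the familiar Lagrangian of the potential Korteweg--de Vries equation, which yields only the spatial derivative of the equation, cannot be completed by any finite number of auxiliary fields.

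\paragraph{Example: A Global Obstruction.}
Let $X=\mathbb{R}^2\times(\mathbb{R}^2\setminus\{0\})$, and let $s$ be half the polar angle in the $(x^2,x^3)$-plane. Consider the operators
\begin{align*}
G&=\cos s\;\partial_0^2+\sin s\,(\partial_0\partial_1+1),&
\Delta&=\cos s\,(\partial_0\partial_1-1)+\sin s\;\partial_1^2,\\
B&=\sin s\;\partial_0^2-\cos s\,(\partial_0\partial_1+1),&
C&=\cos s\;\partial_1^2-\sin s\,(\partial_0\partial_1-1).
\end{align*}
They commute, are self-adjoint, and satisfy $\Delta B+CG=1$. Each changes sign along a loop around the origin.

The equation $Gy=0$ is nevertheless defined on all of $X$, by the single-valued column $F=eGy$ with $e=(\cos s,\sin s)^{\mathsf T}$. It is regular, since the principal symbol $\sigma(G)$ is a nonzero polynomial at every point. The Lagrangian $L_0=\frac12y\,\Delta Gy$ is also single-valued, and $\EL(L_0)=\Delta e^{\mathsf T}F$. The matrices $Be^{\mathsf T}$, $eB$ and $eC$ satisfy \eqref{BC}. So $\Omega_{L_0}$ is globally exact and nondegenerate, and by Theorem~\ref{thm:main} there is an analytic action principle near every point.

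However, no analytic action principle is defined along the whole zero solution. We use the determinant of \citet{SaKa1975}. It assigns to a square matrix of analytic differential operators an analytic function on $T^*X$ that is polynomial on the fibers. It is local and multiplicative, it is real for real operators, and for a diagonal matrix it is the product of the principal symbols.

Let $H$ be the Hessian of an action principle at the zero solution, and put $G_1=\diag(G,1,\dots,1)$. Locally $\row(H)=\row(G_1)$, so $H=gG_1$ and $G_1=g'H$ for some square matrices $g$, $g'$. Then $g'g=1$. Hence $\det H=\phi\,\sigma(G)$, where $\phi=\det g$ is a real function of $x$ without zeros. Along a loop around the origin $\det H$ is single-valued and $\sigma(G)$ changes sign. So $\phi$ changes sign, which is impossible.

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that the passage from the Hamilton--Pontryagin principle to multi-Dirac structures can be reversed. Among regular analytic systems, those that are locally Lagrange--Dirac field theories of the canonical multi-Dirac structure are exactly those that carry a nondegenerate compatible form, and the form determines the action. We close with three questions.

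\paragraph{Exceptional Points of Smooth Systems.}
We do not know whether nondegeneracy is sufficient at every point of a smooth system. Theorem~\ref{thm:global} remains valid at such points, but we have no analogue of Lemma~\ref{lem:stablyfree} for rings of smooth germs.

\paragraph{Covariant Actions.}
The generating matrix of \S\ref{sec:local} depends on a slicing, so the resulting action need not share the symmetries of $(\cE,\Omega)$. It would be useful to know when an invariant generating matrix exists, in particular for the Poincar\'e group.

\paragraph{Potentials.}
Auxiliary fields do not change the space of solutions, whereas the introduction of potentials does. One may ask which systems acquire a nondegenerate form after passing to a differential covering, as Maxwell's equations for the field strength do.

\appendix

\section{Projective Modules over Rings of Differential Operators}

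For a generic field, the following lemma is a case of the theorem of \citet{Qu1973} on filtered rings. The ring of analytic germs on $\cE$ is usually not Noetherian, so we give a proof that covers both cases.

\begin{lemma}\label{lem:stablyfree}
Let $\bA$ be a generic field or the ring $A$ of the analytic local setting. Then every finitely generated projective right module over $\cS=\bA[\partial_1,\dots,\partial_n]$ is stably free.
\end{lemma}

\begin{proof}
The ring $\bA$ is an increasing union of regular Noetherian local rings $\bA_j$, over each of which it is flat. In the analytic case these are the local rings of the manifolds $\cE_j$, and for a field we take $\bA_j=\bA$. Every finitely generated submodule of a free module over $\gr\cS=\bA[\xi]$ is therefore obtained by flat base change from some $\bA_j[\xi]$. This has two consequences. The ring $\bA[\xi]$ is coherent, and every finitely generated graded submodule of $\bA[\xi]^k$ has a finite resolution by finitely generated graded free modules.

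Let $V=e\cS^k$, where $e$ is an idempotent matrix of order at most $c$, and filter $V$ by order. We claim that $\gr V$ is finitely generated. Let
\[
\cR=\bigoplus_j\cS_{\le j}\,h^j\subset\cS[h]
\]
be the Rees ring. The $\cR$-module $\cR/h\cR=\bA[\xi]$ is coherent. Hence so is $\cR/h^c\cR$, which is an iterated extension of copies of it. The kernel of the matrix $h^ce$ acting on $(\cR/h^c\cR)^k$ is therefore finitely generated, and so is its preimage
\[
\mathcal{Y}=\{u\in\cR^k\mid eu\in\cR^k\}.
\]
The module $e\mathcal{Y}$ is the Rees module of $V$. Its quotient by $h$ is $\gr V$, which proves the claim.

Thus $\gr V$ has a finite resolution by finitely generated graded free modules. Since the filtrations are exhaustive and bounded below, lifting generators step by step gives a finite resolution of $V$ by finitely generated free $\cS$-modules. A projective module with such a resolution is stably free.
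\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson(1989)]{An1989}
Anderson, I.~M. [1989], \emph{The Variational Bicomplex}, Utah State University.

\bibitem[Anderson and Duchamp(1984)]{AnDu1984}
Anderson, I.~M. and T.~Duchamp [1984], Variational principles for second-order quasi-linear scalar equations, \emph{J. Differential Equations} \textbf{51}, 1--47.

\bibitem[Barge and Lannes(2008)]{BaLa2008}
Barge, J. and J.~Lannes [2008], \emph{Suites de Sturm, indice de Maslov et p\'eriodicit\'e de Bott}, Birkh\"auser.

\bibitem[Biesecker(2009)]{Bi2009}
Biesecker, M. [2009], The inverse problem of the calculus of variations for systems of second-order partial differential equations in the plane, arXiv:0910.2933.

\bibitem[Bouaziz and Grojnowski(2013)]{BoGr2013}
Bouaziz, E. and I.~Grojnowski [2013], A $d$-shifted Darboux theorem, arXiv:1309.2197.

\bibitem[Brav, Bussi, and Joyce(2019)]{BBJ2019}
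Brav, C., V.~Bussi, and D.~Joyce [2019], A Darboux theorem for derived schemes with shifted symplectic structure, \emph{J. Amer. Math. Soc.} \textbf{32}, 399--443.

\bibitem[Bridges, Hydon, and Lawson(2010)]{BHL2010}
Bridges, T.~J., P.~E. Hydon, and J.~K. Lawson [2010], Multisymplectic structures and the variational bicomplex, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{148}, 159--178.

\bibitem[Brockett and Rahimi(1972)]{BrRa1972}
Brockett, R.~W. and A.~Rahimi [1972], Lie algebras and linear differential equations, in \emph{Ordinary Differential Equations} (L.~Weiss, ed.), Academic Press.

\bibitem[Courant(1990)]{Co1990}
Courant, T.~J. [1990], Dirac manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{319}, 631--661.

\bibitem[De Sole and Kac(2013)]{DSK2013}
De Sole, A. and V.~G. Kac [2013], Non-local Poisson structures and applications to the theory of integrable systems, arXiv:1302.0148.

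\bibitem[Douglas(1941)]{Do1941}
Douglas, J. [1941], Solution of the inverse problem of the calculus of variations, \emph{Trans. Amer. Math. Soc.} \textbf{50}, 71--128.

\bibitem[Druzhkov(2022)]{Dr2022}
Druzhkov, K. [2022], Lagrangian formalism and the intrinsic geometry of PDEs, arXiv:2211.15179.

\bibitem[Fierz and Pauli(1939)]{FiPa1939}
Fierz, M. and W.~Pauli [1939], On relativistic wave equations for particles of arbitrary spin in an electromagnetic field, \emph{Proc. Roy. Soc. London A} \textbf{173}, 211--232.

\bibitem[Goldschmidt(1967)]{Go1967}
Goldschmidt, H. [1967], Integrability criteria for systems of nonlinear partial differential equations, \emph{J. Differential Geom.} \textbf{1}, 269--307.

\bibitem[Grigoriev(2016)]{Gr2016}
Grigoriev, M. [2016], Presymplectic structures and intrinsic Lagrangians, arXiv:1606.07532.

\bibitem[Grigoriev and Gritzaenko(2022)]{GrGr2022}
Grigoriev, M. and V.~Gritzaenko [2022], Presymplectic structures and intrinsic Lagrangians for massive fields, \emph{Nuclear Phys. B} \textbf{975}, 115686.

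\bibitem[Henneaux(1982)]{He1982}
Henneaux, M. [1982], Equations of motion, commutation relations and ambiguities in the Lagrangian formalism, \emph{Ann. Physics} \textbf{140}, 45--64.

\bibitem[Henneaux(1984)]{He1984}
Henneaux, M. [1984], On the inverse problem of the calculus of variations in field theory, \emph{J. Phys. A} \textbf{17}, 75--85.

\bibitem[Hydon(2005)]{Hy2005}
Hydon, P.~E. [2005], Multisymplectic conservation laws for differential and differential-difference equations, \emph{Proc. R. Soc. A} \textbf{461}, 1627--1637.

\bibitem[Joyce(2015)]{Jo2015}
Joyce, D. [2015], A classical model for derived critical loci, \emph{J. Differential Geom.} \textbf{101}, 289--367.

\bibitem[Kazinski, Lyakhovich, and Sharapov(2005)]{KLS2005}
Kazinski, P.~O., S.~L. Lyakhovich, and A.~A. Sharapov [2005], Lagrange structure and quantization, \emph{J. High Energy Phys.} \textbf{07}, 076.

\bibitem[Khavkine(2013)]{Kh2013}
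Khavkine, I. [2013], Presymplectic current and the inverse problem of the calculus of variations, \emph{J. Math. Phys.} \textbf{54}, 111502.

\bibitem[Krasil'shchik and Verbovetsky(1998)]{KrVe1998}
Krasil'shchik, J. and A.~Verbovetsky [1998], \emph{Homological Methods in Equations of Mathematical Physics}, arXiv:math/9808130.

\bibitem[Quillen(1973)]{Qu1973}
Quillen, D. [1973], Higher algebraic $K$-theory I, \emph{Lecture Notes in Math.} \textbf{341}, Springer, 85--147.

\bibitem[Ritt(1950)]{Ri1950}
Ritt, J.~F. [1950], \emph{Differential Algebra}, American Mathematical Society.

\bibitem[Sato and Kashiwara(1975)]{SaKa1975}
Sato, M. and M.~Kashiwara [1975], The determinant of matrices of pseudo-differential operators, \emph{Proc. Japan Acad.} \textbf{51}, 17--19.

\bibitem[Vankerschaver, Yoshimura, and Marsden(2010)]{VYM2010}
Vankerschaver, J., H.~Yoshimura, and J.~E. Marsden [2010], Multi-Dirac structures and Hamilton--Pontryagin principles for Lagrange--Dirac field theories, arXiv preprint.

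\bibitem[Yoshimura and Marsden(2006)]{YoMa2006}
Yoshimura, H. and J.~E. Marsden [2006], Dirac structures in Lagrangian mechanics, Parts I and II, \emph{J. Geom. Phys.} \textbf{57}, 133--156 and 209--250.

\end{thebibliography}

\end{document}
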